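\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\CID}{C_{\mathrm{ID}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Entropy numbers and the failure of the strong converse for identification via quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the strong converse fails for the identification of classical messages via finite-dimensional memoryless quantum channels, and that the identification capacity is a discontinuous function of the channel. The examples are measurements given by projective designs in $\C^d$. Their optimal identification rate is $\log d+O(1)$ if the two error probabilities lie above an explicit curve, and at most $\frac12\log d+O(1)$ if they lie below it. The second bound is attained in a region adjacent to the curve. The proof uses the entropy numbers of embeddings of Schatten classes to fix all marginals of the code states on at most half of the tensor factors. What remains free after this is shown to be Gaussian.
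\end{abstract}

\section{Introduction and Main Results}

In the identification problem of Ahlswede and Dueck \cite{AD}, the receiver does not decode the message that was sent. He only has to decide whether it equals a message of his choice. The number of messages can then grow doubly exponentially in the block length, and finding the growth rate is a question about the metric entropy of the set of channel outputs.

Let $\Nc$ be a quantum channel, that is, a completely positive and trace preserving map between matrix algebras. An $(n,\lambda_1,\lambda_2)$-code for $\Nc$ consists of input states $\rho_1,\dots,\rho_M$ for $\Nc^{\otimes n}$ and tests $0\le D_1,\dots,D_M\le\id$ such that
\[
\tr\big(D_i\,\Nc^{\otimes n}(\rho_i)\big)\ge1-\lambda_1
\qquad\text{and}\qquad
\tr\big(D_i\,\Nc^{\otimes n}(\rho_j)\big)\le\lambda_2\quad(i\ne j).
\]
Let $M(n,\lambda_1,\lambda_2)$ be the largest size of such a code. We write $\underline R(\lambda_1,\lambda_2)$ and $\overline R(\lambda_1,\lambda_2)$ for the lower and the upper limit of $\frac1n\log\log M(n,\lambda_1,\lambda_2)$. The identification capacity is $\CID(\Nc)=\inf_{\lambda>0}\underline R(\lambda,\lambda)$. The channel satisfies the \emph{strong converse} if
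\begin{equation}\label{eq:sc}
\underline R(\lambda_1,\lambda_2)=\overline R(\lambda_1,\lambda_2)=\CID(\Nc)
\qquad\text{for all }\lambda_1,\lambda_2>0\text{ with }\lambda_1+\lambda_2<1.
\end{equation}

For classical channels, \eqref{eq:sc} is a theorem of Han and Verd\'u \cite{HV}. Quantum channels were first considered by L\"ober \cite{L}. In 2002, Ahlswede and Winter \cite{AW} proved \eqref{eq:sc} for all channels with classical input and quantum output, and Winter \cite{W04} then proved it for noiseless quantum channels. Hayden and Winter \cite{HW} constructed codes for channels with positive coherent information. More recent upper bounds are due to Atif, Pradhan and Winter \cite{APW}, to Ye, Bergh and Datta \cite{YBD}, and to Singh \cite{Si}, who showed that the entanglement-assisted capacity bounds $\overline R$. These upper bounds hold for all $\lambda_1+\lambda_2<1$, so they cannot detect a dependence on the errors. To the best of our knowledge, it has remained open whether \eqref{eq:sc} holds for every quantum channel; see \cite{W13} for a survey.

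We show that it does not, even for channels with classical output. A \emph{$k$-design} in $\C^d$ is a finite set $\Yc$ of vectors of norm $\sqrt d$, together with a probability measure $P$ on $\Yc$, such that the mean of $(yy^*)^{\otimes k}$ is the same as under the uniform measure on the sphere of radius $\sqrt d$. By Carath\'eodory's theorem, $k$-designs exist for all $k$ and $d$. The associated \emph{$k$-design measurement} $\Mc$ maps a state $\rho$ to the diagonal matrix with entries $P(y)\langle y,\rho y\rangle$, $y\in\Yc$.

For $t\in\N$, let $Z_t$ be a product of $t$ independent exponential random variables of mean one. For $0<\lambda<1$ put
\[
\beta_t(\lambda)=\min_{\theta>0}\big\{\theta\lambda+\E(Z_t-\theta)_+\big\}.
\]
The minimum is attained when $\Pro(Z_t>\theta)=\lambda$, and then it equals $\E Z_t1_{\{Z_t>\theta\}}$. In particular,
\[
\beta_1(\lambda)=\lambda\Big(1+\ln\frac1\lambda\Big).
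\]
Jensen's inequality gives $\beta_1<\beta_2<\dots$. Moreover $\beta_t(\lambda)\to1$, because $Z_t\to0$ in probability.

\begin{theo}\label{thm:main}
Let $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$. There are $k\ge2$ and $c>0$, depending only on $\lambda_1$ and $\lambda_2$, such that every $k$-design measurement on $\C^d$, $d\ge2$, satisfies
\begin{equation}\label{eq:lower}
\underline R(\lambda_1,\lambda_2)\ge\tfrac1t\log d
\qquad\text{whenever }1-\lambda_1<\beta_t(\lambda_2),
\end{equation}
and
\begin{equation}\label{eq:upper}
\overline R(\lambda_1,\lambda_2)\le
\begin{cases}
\log d+c, & 1-\lambda_1\le\beta_1(\lambda_2)\,;\\
\frac12\log d+c, & 1-\lambda_1>\beta_1(\lambda_2).
\end{cases}
\end{equation}
\end{theo}

Thus both rates are $\log d+O(1)$ if $1-\lambda_1<\beta_1(\lambda_2)$, and both are $\frac12\log d+O(1)$ if $\beta_1(\lambda_2)<1-\lambda_1<\beta_2(\lambda_2)$. For equal errors the jump occurs at $\lambda_1=\lambda_2\approx0.318$.

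For $0\le\omega\le1$, let $\Mc_\omega(\rho)=(1-\omega)\Mc(\rho)\oplus\omega\rho$. This channel passes its input on unmeasured with probability $\omega$.

\begin{cor}\label{cor:main}
There are absolute constants $k$ and $c$ such that every $k$-design measurement $\Mc$ on $\C^d$ satisfies
\[
\CID(\Mc)\le\tfrac12\log d+c,\qquad
\underline R\big(\tfrac13,\tfrac13\big)\ge\log d,\qquad
\CID(\Mc_\omega)\ge\log d\quad(0<\omega\le1).
\]
Hence, for all sufficiently large $d$, the strong converse fails for $\Mc$, and the function $\omega\mapsto\CID(\Mc_\omega)$ is discontinuous at $0$.
\end{cor}

In contrast, the classical, private and quantum transmission capacities are continuous \cite{LS}.

\begin{remark}
Since $\Mc$ has classical output, every code for it is simultaneous in the sense of L\"ober \cite{L}. So the strong converse fails for simultaneous identification as well. The transmission capacity of $\Mc$ is at most one bit, by \eqref{eq:L4} below. By \eqref{eq:lower}, simultaneous codes exceed it by an arbitrarily large factor at any fixed positive errors, once $d$ is large.

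We do not determine $\CID(\Mc)$ itself. It is natural to expect that \eqref{eq:lower} is sharp up to $O(1)$ for every $t$, if $\beta_{t-1}(\lambda_2)<1-\lambda_1<\beta_t(\lambda_2)$. We prove this only for the first two steps.
\end{remark}

The lower bounds are random packings, as in \cite{W04,HW}. That generic rank one measurements keep states at constant distance is well known, see \cite{Sen,GI}. The new part is the second bound in \eqref{eq:upper}. It combines
\renewcommand\labelitemi{\tiny$\bullet$}
\begin{itemize}
\item the nets of Hinrichs, Prochno and Vyb\'\i ral \cite{HPV} for Schatten balls, which come from a dyadic decomposition into low-rank matrices,
\item passing to a subset with small covariance, an elementary form of the decompositions in \cite{E}, and
\item the principle that tensors with small contractions behave like Gaussian variables, which goes back to Nualart and Peccati \cite{NP}.
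\end{itemize}
The factor $\frac12$ comes from the first item. A marginal on half of the tensor factors is a matrix of size $N=d^{n/2}$. A volumetric net for such matrices has logarithmic size of order $N^2=d^n$, which gains nothing. The nets of \cite{HPV} replace $N^2$ by $N/\varepsilon^2$ at precision $\varepsilon$.

Section \ref{s:2} collects notation and auxiliary results. In Section \ref{s:3} we derive Theorem \ref{thm:main} and Corollary \ref{cor:main}. The upper bound rests on the extraction of a large, almost Gaussian subfamily from an arbitrary family of states. This is carried out in Section \ref{s:4}.

\section{Notation and Preliminaries}\label{s:2}

\subsection{General notation}

We write $\log$ for the logarithm to base $2$ and $[n]=\{1,\dots,n\}$. Inner products are linear in the second argument, and $|\xi|$ is the Euclidean norm of a vector. The Hilbert--Schmidt norm is $\|\cdot\|_2$. Throughout, $\Hc=(\C^d)^{\otimes n}$. For $S\subseteq[n]$ and $\xi\in\Hc$, the marginal of $\xi$ on $S$ is the partial trace $\rho_S(\xi)=\tr_{S^c}(\xi\xi^*)$. Regarding $\xi$ and $\zeta$ as matrices with rows indexed by the factors in $S$, one sees that
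\begin{equation}\label{eq:flip}
\big\|\tr_{S^c}(\xi\zeta^*)\big\|_2^2=\tr\big(\rho_{S^c}(\xi)\,\rho_{S^c}(\zeta)\big).
\end{equation}

\subsection{Designs and contractions}

Fix a $k$-design with $k\ge2$. Let $y=y_1\otimes\dots\otimes y_n$, where the $y_s$ are independent with distribution $P$, and denote the corresponding expectation by $\E_y$. The plain symbol $\E$ refers to other sources of randomness. For $\xi\in\Hc$ and a state $\rho$ on $\Hc$ we put
\[
\xi(y)=\langle y,\xi\rangle,\qquad p_\rho(y)=\langle y,\rho y\rangle .
\]
Then $p_\rho$ is the density of $\Mc^{\otimes n}(\rho)$ with respect to $P^{\otimes n}$. Only the diagonal of a test matters for this channel. So a test is a function $D$ of $y$ with values in $[0,1]$, and it accepts $\rho$ with probability $\E_yDp_\rho$.

Let $1\le j\le k$. A $k$-design is also a $j$-design. Hence the mean of $(y_sy_s^*)^{\otimes j}$ is $c_j$ times the sum of the $j!$ operators permuting the factors of $(\C^d)^{\otimes j}$, where
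\[
c_j=\frac{d^j}{d(d+1)\cdots(d+j-1)}\le1 .
\]
For $\xi_1,\dots,\xi_j,\zeta_1,\dots,\zeta_j\in\Hc$ it follows that
\begin{equation}\label{eq:design}
\E_y\prod_{a=1}^j\xi_a(y)\overline{\zeta_a(y)}=c_j^n\sum_{\pi}\Gamma_\pi .
\end{equation}
Here $\pi=(\pi_1,\dots,\pi_n)$ runs through all $n$-tuples of permutations of $[j]$. The number $\Gamma_\pi$ is the contraction in which the $s$-th index of $\xi_a$ is summed against the $s$-th index of $\overline{\zeta_{\pi_s(a)}}$, for all $a$ and $s$.

If every summation index of a contraction occurs in exactly two different tensors, then its modulus is at most the product of the Euclidean norms of the tensors. This follows from the Cauchy--Schwarz inequality by merging two tensors at a time. In particular,
\begin{equation}\label{eq:L4}
\E_y|\xi(y)|^2=|\xi|^2,\qquad \E_y|\xi(y)|^4\le2^n|\xi|^4 .
\end{equation}

The next lemma is the usual soft covering argument \cite{HV}.

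\begin{lemma}\label{lem:rank}
Let $r=3^n$. For every state $\rho$ on $\Hc$ there are unit vectors $\psi_1,\dots,\psi_r$ with
\[
\E_y\Big|p_\rho(y)-\frac1r\sum_{\ell=1}^r|\psi_\ell(y)|^2\Big|\le\Big(\frac23\Big)^{n/2}.
\]
\end{lemma}

\begin{proof}
Choose the $\psi_\ell$ independently among the eigenvectors of $\rho$, with the eigenvalues as probabilities. By \eqref{eq:L4}, the mean square of the difference is at most $2^n/r$.
\end{proof}

\subsection{Entropy numbers of Schatten classes}

Let $\Sc_p^N$ be the space of real $N\times N$ matrices with the Schatten $p$-norm. The entropy number $e_j(\Sc_1^N\hookrightarrow\Sc_2^N)$ is the infimum of the radii for which $2^{j-1}$ balls of $\Sc_2^N$ cover the unit ball of $\Sc_1^N$. By \cite[Theorem 1.1]{HPV}, there is an absolute constant $C$ with
\begin{equation}\label{eq:HPV}
e_j\big(\Sc_1^N\hookrightarrow\Sc_2^N\big)\le C\sqrt{N/j}\qquad\text{for all }j,N\in\N .
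\end{equation}
The real and the imaginary part of a state belong to the unit ball of $\Sc_1^N$. Applying \eqref{eq:HPV} to both, we get the following.

\begin{lemma}\label{lem:net}
For $0<\varepsilon\le1$, the set of states on $\C^N$ can be partitioned into at most $\exp(C_0N/\varepsilon^2)$ sets of Hilbert--Schmidt diameter at most $\varepsilon$. Here $C_0$ is an absolute constant.
\end{lemma}

\subsection{Concentration of measure}

Let $\psi=\phi_1\otimes\dots\otimes\phi_t$, where the $\phi_a$ are independent and uniformly distributed unit vectors in spaces of dimension at least $N_0$. If $f$ is a real $L$-Lipschitz function on the unit sphere of the tensor product, then
\begin{equation}\label{eq:levy}
\Pro\big(|f(\psi)-\E f(\psi)|>\eta\big)\le2t\exp\big(-c_0N_0\eta^2/(tL)^2\big)
\end{equation}
with an absolute constant $c_0>0$. This is L\'evy's lemma (see \cite[Chapter 5]{AS}), applied to one factor after the other.

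\subsection{Almost Gaussian random variables}

A standard complex Gaussian variable $G$ satisfies $\E G^\alpha\overline G^{\gamma}=\delta_{\alpha\gamma}\alpha!$. The following lemma says that, among almost Gaussian variables, centered ones have the most widely spread modulus.

\begin{lemma}\label{lem:gauss}
For $\theta,\eta>0$ there are $k\ge2$ and $\kappa>0$ with the following property. Let $X$ be a bounded complex random variable with $\E|X|^2=1$, mean $m$ and variance $v=1-|m|^2$. If
\[
\big|\E(X-m)^\alpha\overline{(X-m)}^{\,\gamma}-\delta_{\alpha\gamma}\,\alpha!\,v^\alpha\big|\le\kappa
\qquad\text{for all }\alpha+\gamma\le k,
\]
then $\E(|X|^2-\theta)_+\le e^{-\theta}+\eta$.
\end{lemma}

\begin{proof}
Suppose not, and take counterexamples with $k\to\infty$ and $\kappa\to0$. Along a subsequence, all their moments converge to those of $m+\sqrt v\,G$, for some $m$ and $v=1-|m|^2$. They therefore converge in distribution, and their squares are uniformly integrable. So it suffices to show that $W=|m+\sqrt v\,G|^2$ satisfies $\E(W-\theta)_+\le e^{-\theta}$.

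This is clear for $v=0$ and $v=1$. For $0<v<1$, the density of $W$ is
\[
f(x)=v^{-1}e^{-(x+|m|^2)/v}\,I_0\big(2|m|\sqrt x/v\big),\qquad x\ge0 .
\]
The product formula for the Bessel function reads $I_0(\sqrt u)=\prod_\nu(1+u/z_\nu^2)$, where the $z_\nu$ are the positive zeros of $J_0$. It shows that $f(x)e^x$ is log-concave. This function tends to $0$ at infinity. Hence $\{x:f(x)\ge e^{-x}\}$ is an interval $[x_1,x_2]$ with $x_1<x_2<\infty$.

We finish with the crossing argument of \cite{KN}. Let $g$ be the affine function that agrees with $(x-\theta)_+$ at $x_1$ and $x_2$. By convexity,
\[
\big((x-\theta)_+-g(x)\big)\big(f(x)-e^{-x}\big)\le0\qquad\text{for all }x\ge0 .
\]
The two densities have the same mass and the same mean. Integration therefore gives $\E(W-\theta)_+\le\int_0^\infty(x-\theta)_+e^{-x}\,dx=e^{-\theta}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:3}

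We treat the three bounds separately and then deduce the corollary.

\subsection{Lower bound in the case $1-\lambda_1<\beta_t(\lambda_2)$}

There is a threshold $\theta$ with $\Pro(Z_t>\theta)<\lambda_2$ and $\E Z_t1_{\{Z_t\le\theta\}}<\lambda_1$. Smoothing the indicator function, we find $\eta>0$ and a Lipschitz function $h:[0,\infty)\to[0,1]$, equal to $1$ for large arguments, such that
\[
\E Z_t\big(1-h(\sqrt{Z_t})\big)<\lambda_1-2\eta,\qquad
\E h(\sqrt{Z_t})<\lambda_2-3\eta .
\]
Split $[n]$ into $t$ blocks of size at least $\lfloor n/t\rfloor$, and put $N_0=d^{\lfloor n/t\rfloor}$. Let $\psi\in\Hc$ be the tensor product of independent uniform unit vectors on the blocks. We assign to $\psi$ the test $D_\psi(y)=h(|\psi(y)|)$ and define
\[
f_1(\psi)=\E_y|\psi(y)|^2\big(1-D_\psi(y)\big),\qquad f_2(\psi)=\E_yD_\psi(y).
\]
By \eqref{eq:L4}, both functions are Lipschitz with a constant depending only on $h$. The distribution of $|\psi(y)|^2$ is the same for all $y$, and it converges to that of $Z_t$ as $n\to\infty$. So $\E f_1(\psi)\le\lambda_1-\eta$ and $\E f_2(\psi)\le\lambda_2-2\eta$ for large $n$.

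For fixed $\psi$, the function $\psi'\mapsto\E_yD_\psi(y)|\psi'(y)|^2$ is $2$-Lipschitz on the unit sphere. If $\psi'$ is an independent copy of $\psi$, its mean is $f_2(\psi)$.

Now take $M$ independent copies $\psi_1,\dots,\psi_M$. By \eqref{eq:levy}, the states $\psi_i\psi_i^*$ and the tests $D_{\psi_i}$ fail to be an $(n,\lambda_1,\lambda_2)$-code with probability at most $4tM^2\exp(-c_1N_0)$, where $c_1>0$ does not depend on $n$. Hence $M=\lfloor\exp(c_1N_0/3)\rfloor$ is possible for large $n$. This proves \eqref{eq:lower}.

\subsection{Upper bound in the case $1-\lambda_1\le\beta_1(\lambda_2)$}

Put $\eta=(1-\lambda_1-\lambda_2)/7$, let $n$ be so large that $(2/3)^{n/2}\le\eta$, and consider an $(n,\lambda_1,\lambda_2)$-code. Apply Lemma \ref{lem:rank} to each $\rho_i$ and move the resulting vectors to an $\eta$-net of the unit sphere of $\Hc$ of size at most $(3/\eta)^{2d^n}$. This shows that each $p_{\rho_i}$ is within $L_1$-distance $3\eta$ of one of $(3/\eta)^{2\cdot3^nd^n}$ fixed functions. For $i\ne j$,
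\[
\E_y|p_{\rho_i}-p_{\rho_j}|\ge\E_yD_i(p_{\rho_i}-p_{\rho_j})\ge7\eta .
\]
So different messages receive different functions, and $\overline R(\lambda_1,\lambda_2)\le\log d+\log3$.

\subsection{Upper bound in the case $1-\lambda_1>\beta_1(\lambda_2)$}

Let $\theta=\ln(1/\lambda_2)$, so that $\beta_1(\lambda_2)=\theta\lambda_2+e^{-\theta}$. Choose $0<\eta\le1$ with
\begin{equation}\label{eq:eta}
(3+2\theta)\eta\le1-\lambda_1-\beta_1(\lambda_2).
\end{equation}
Let $k$ and $A$ be the constants that Theorem \ref{thm:construction} below provides for $\theta$ and $\eta$. Consider an $(n,\lambda_1,\lambda_2)$-code of size $M$, with $n$ large. By Lemma \ref{lem:rank}, there are unit vectors $\psi_{i\ell}$ such that
\[
p_i(y):=\frac1r\sum_{\ell=1}^r|\psi_{i\ell}(y)|^2
\qquad\text{satisfies}\qquad\E_y|p_i-p_{\rho_i}|\le\eta .
\]
Theorem \ref{thm:construction} gives a nonempty set $I\subseteq[M]$ with
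\begin{equation}\label{eq:size}
\ln|I|\ge\ln M-A^nd^{n/2}\ln(2d)
\end{equation}
on which \eqref{eq:hockey} holds. Let $\E_i$ denote the average over $i\in I$, and put $\bar p=\E_ip_i$. Since $0\le D_i\le1$, averaging \eqref{eq:hockey} over $\ell$ yields
\[
\E_i\E_yD_i(p_i-\theta\bar p)\le e^{-\theta}+2\eta .
\]
On the other hand, the code conditions imply
\[
\E_i\E_yD_ip_i\ge1-\lambda_1-\eta,\qquad
\E_i\E_yD_i\bar p\le\lambda_2+\eta+\frac1{|I|}.
\]
Together, these inequalities give
\[
1-\lambda_1-\beta_1(\lambda_2)\le(3+\theta)\eta+\frac{\theta}{|I|}.
\]
By \eqref{eq:eta}, this forces $|I|\le1/\eta$. Now \eqref{eq:size} shows that $\overline R(\lambda_1,\lambda_2)\le\frac12\log d+\log A$. The proof of Theorem \ref{thm:main} is complete.

\subsection{Proof of Corollary \ref{cor:main}}

We have $\beta_1(\frac14)<\frac34$ and $\beta_1(\frac13)>\frac23$. So the first inequality is \eqref{eq:upper} for $\lambda_1=\lambda_2=\frac14$. The second one is \eqref{eq:lower} with $t=1$, whose proof works for every design.

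The third inequality is a case of the coding theorem in \cite{HW}, but a direct argument is short. The receiver of $\Mc_\omega^{\otimes n}$ learns the set $F\subseteq[n]$ of unmeasured factors and the outcomes on $F^c$. If a unit vector $\psi$ was sent, he holds a pure state on $F$ that is determined by $\psi$ and these data. Let $D_\psi$ be the test that projects onto this state, and that rejects outcomes which are impossible under $\psi$.

This test accepts $\psi$ with probability one. It accepts the maximally mixed state with probability at most
\[
\E\,d^{-|F|}=\big(1-\omega+\omega/d\big)^n,
\]
which tends to $0$. This quantity also bounds the mean acceptance probability of a uniformly distributed unit vector. Fix $\lambda>0$. By \eqref{eq:levy} with $t=1$ and a union bound, $\exp(c_2d^n)$ independent uniform unit vectors form an $(n,0,\lambda)$-code with positive probability, where $c_2=c_2(\lambda)>0$ and $n$ is large. Hence $\CID(\Mc_\omega)\ge\log d$. Finally, $\CID(\Mc_0)=\CID(\Mc)$. \qed

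\section{Construction of Gaussian Subfamilies}\label{s:4}

We first show that every finite family of vectors has a large subfamily with small covariance.

\begin{lemma}\label{lem:cov}
Let $(x_i)_{i\in I_0}$ be a nonempty finite family in a real Euclidean space with $|x_i|^2\le r$, where $r\ge1$. Let $0<\delta\le1$ and $J=\lceil2\sqrt{r/\delta}\,\rceil$. Then there is a nonempty $I\subseteq I_0$ with
\[
\ln|I|\ge\ln|I_0|-\frac{2r\ln J}{\delta}
\]
such that, for $i$ uniform in $I$, the variance of $\langle u,x_i\rangle$ is at most $\delta$ for every unit vector $u$.
\end{lemma}

\begin{proof}
Let $m_I$ be the mean of $(x_i)_{i\in I}$, and put $\mu=\delta/(2\ln J)$. Choose a nonempty $I\subseteq I_0$ that maximizes
\[
\Phi(I)=|m_I|^2+\mu\ln|I| .
\]
The inequality $\Phi(I)\ge\Phi(I_0)$ gives the bound on $|I|$.

Suppose that the variance in some direction $u$ exceeds $\delta$. Cut $[-\sqrt r,\sqrt r]$ into $J$ intervals of length at most $\sqrt\delta$, and partition $I$ according to the interval containing $\langle u,x_i\rangle$. Call the nonempty parts $I_\nu$, and put $q_\nu=|I_\nu|/|I|$. Within each part, the variance in direction $u$ is at most $\delta/4$. Therefore
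\[
\sum_\nu q_\nu|m_{I_\nu}|^2-|m_I|^2\ge\sum_\nu q_\nu\langle u,m_{I_\nu}-m_I\rangle^2>\frac{3\delta}4 .
\]
Also $\sum_\nu q_\nu\ln|I_\nu|\ge\ln|I|-\ln J$. Hence $\sum_\nu q_\nu\Phi(I_\nu)>\Phi(I)+\delta/4$, a contradiction.
\end{proof}

The next lemma is the core of the argument. If the small marginals of a random vector are fixed and its covariance is small, then its amplitudes obey Wick's formula for most outcomes $y$.

\begin{lemma}\label{lem:wick}
Fix a $k$-design, and let $0<\varepsilon\le1$. Let $\psi$ be a random unit vector in $\Hc$ that takes finitely many values. Put $m=\E\psi$, $\xi=\psi-m$ and $\Sigma=\E\xi\xi^*$. Assume that
\begin{enumerate}
\item[\rm(a)] $\|\rho_S(\psi)-\E\rho_S(\psi)\|_2\le\varepsilon$ almost surely, for all $S\subseteq[n]$ with $|S|\le n/2$;
\item[\rm(b)] $\Sigma\le\varepsilon^2d^{-n/2}\id$.
\end{enumerate}
Define
\[
v(y)=\E|\xi(y)|^2,\qquad
\Delta_{\alpha\gamma}(y)=\E\,\xi(y)^\alpha\overline{\xi(y)}^{\,\gamma}-\delta_{\alpha\gamma}\,\alpha!\,v(y)^\alpha .
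\]
Then
\[
\E_y|\Delta_{\alpha\gamma}(y)|^2\le C_k\,(k!)^n\sqrt\varepsilon
\qquad\text{for all }\alpha+\gamma\le k,
\]
where $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
In this proof $C$ denotes constants depending only on $k$. Note that $|\xi|\le2$ and $\tr\Sigma\le1$.

\vskip1mm
\noindent\textbf{Step 1: Marginals.} Let $|S|\le n/2$. By (b),
\[
\E\rho_{S^c}(\xi)=\tr_S\Sigma\le d^{|S|}\varepsilon^2d^{-n/2}\id\le\varepsilon^2\id .
\]
With \eqref{eq:flip} we obtain, for every fixed $\zeta\in\Hc$,
\begin{equation}\label{eq:cross}
\E\big\|\tr_{S^c}(\xi\zeta^*)\big\|_2^2\le\varepsilon^2|\zeta|^2 .
\end{equation}
Put $\sigma_S=\E\rho_S(\xi)$. This is a positive matrix of trace at most one, and
\[
\rho_S(\xi)-\sigma_S=\rho_S(\psi)-\E\rho_S(\psi)-\tr_{S^c}(\xi m^*+m\xi^*).
\]
So (a) and \eqref{eq:cross} give
\begin{equation}\label{eq:pinned}
\E\|\rho_S(\xi)-\sigma_S\|_2\le3\varepsilon .
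\end{equation}

\vskip1mm
\noindent\textbf{Step 2: Single contractions.} Let $\xi^{(1)},\xi^{(2)},\dots$ be independent copies of $\xi$. Fix $1\le j\le k$ and two labelings $u,w:[j]\to\N$. We consider \eqref{eq:design} with $\xi_a=\xi^{(u(a))}$ and $\zeta_b=\xi^{(w(b))}$. For a given $\pi$, let
\[
E_{ab}=\{s\in[n]:\pi_s(a)=b\}.
\]
These sets partition $[n]$ when $a$ is fixed, and also when $b$ is fixed. There are two cases.

\emph{Case 1: For some $a$ we have $|E_{ab}|\le n/2$ for all $b$.} Contract $\xi_a$ with $\overline{\zeta_1},\dots,\overline{\zeta_j}$ first. Here $\overline{\zeta_b}$ acts on the factors in $E_{ab}$ as a linear map $L_b$ with $L_b^*L_b=\rho_{E_{ab}}(\zeta_b)$. The number $\Gamma_\pi$ is the pairing of $(L_1\otimes\dots\otimes L_j)\xi_a$ with the tensor product of the remaining $\xi_{a'}$. Thus
\[
|\Gamma_\pi|^2\le C\Big\langle\xi_a,\Big(\bigotimes_{b=1}^j\rho_{E_{ab}}(\zeta_b)\Big)\xi_a\Big\rangle .
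\]
Replace the factors $\rho_{E_{ab}}(\zeta_b)$ by $\sigma_{E_{ab}}$, one at a time. By \eqref{eq:pinned}, this changes the tensor product by at most $C\varepsilon$ in expected operator norm. The new tensor product is deterministic, positive and of trace at most one. By (b),
\[
\E|\Gamma_\pi|^2\le C\varepsilon+C\tr\Big(\Sigma\bigotimes_b\sigma_{E_{ab}}\Big)\le C\varepsilon .
\]
Hence $\E|\Gamma_\pi|\le C\sqrt\varepsilon$.

\emph{Case 2: For every $a$ there is an index $\tau(a)$ with $|E_{a\tau(a)}|>n/2$.} The map $\tau$ is then uniquely determined and is a permutation of $[j]$. We call it the matching of $\pi$. Put
\[
S_a=[n]\setminus E_{a\tau(a)},\qquad G_a=\tr_{S_a^c}\big(\xi_a\zeta_{\tau(a)}^*\big).
\]
Then $|S_a|<n/2$ and $\|G_a\|_2\le4$. Carrying out the summations over the sets $E_{a\tau(a)}$, we can write
\[
\Gamma_\pi=\Theta_\pi(G_1,\dots,G_j).
\]
In the multilinear form $\Theta_\pi$, the $s$-th row index of $G_a$, for $s\in S_a$, is summed against the $s$-th column index of $G_{a'}$, where $a'=\tau^{-1}(\pi_s(a))$. Since $a'\ne a$, we have
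\[
|\Theta_\pi(G_1,\dots,G_j)|\le\prod_a\|G_a\|_2 .
\]
Moreover, the sets $S_a$ and the form $\Theta_\pi$ depend only on the tuple $\tau^{-1}\pi=(\tau^{-1}\pi_s)_{s}$.

If $w(\tau(a))\ne u(a)$ for some $a$, then $\xi_a$ and $\zeta_{\tau(a)}$ are independent. In this case \eqref{eq:cross} gives $\E|\Gamma_\pi|\le C\varepsilon$. If $w\circ\tau=u$, then $G_a=\rho_{S_a}(\xi_a)$ for all $a$, and \eqref{eq:pinned} gives
\[
\E\big|\Gamma_\pi-\Theta_\pi(\sigma_{S_1},\dots,\sigma_{S_j})\big|\le C\varepsilon .
\]

\vskip1mm
\noindent\textbf{Step 3: Summation.} Let $\Lambda_j$ be $c_j^n$ times the sum of $\Theta_\pi(\sigma_{S_1},\dots,\sigma_{S_j})$ over all $\pi$ whose matching is the identity. This number does not depend on $u$ and $w$. For each $\tau$, the map $\pi\mapsto\tau^{-1}\pi$ is a bijection from the tuples with matching $\tau$ onto those whose matching is the identity. There are at most $(k!)^n$ tuples altogether. So Step 2 and \eqref{eq:design} give
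\begin{equation}\label{eq:wick}
\Big|\E_y\E\prod_{a=1}^j\xi^{(u(a))}(y)\,\overline{\xi^{(w(a))}(y)}-\nu(u,w)\Lambda_j\Big|\le C(k!)^n\sqrt\varepsilon,
\end{equation}
where $\nu(u,w)$ is the number of permutations $\tau$ with $w\circ\tau=u$.

We apply this with $j=\alpha+\gamma$; the case $j=0$ is trivial. To shorten formulas, write $X_i=\xi^{(i)}(y)$. If $\alpha\ne\gamma$, then
\[
|\Delta_{\alpha\gamma}(y)|^2=\E\,X_1^\alpha X_2^\gamma\,\overline{X_1}^{\,\gamma}\,\overline{X_2}^{\,\alpha},
\]
and the corresponding labelings have $\nu=0$. If $\alpha=\gamma$, then
\[
|\Delta_{\alpha\alpha}(y)|^2=\E|X_1|^{2\alpha}|X_2|^{2\alpha}
-2\,\alpha!\;\E|X_1|^{2\alpha}\prod_{i=2}^{\alpha+1}|X_i|^2
+(\alpha!)^2\,\E\prod_{i=1}^{2\alpha}|X_i|^2 .
\]
The three expectations have $\nu=(\alpha!)^2$, $\nu=\alpha!$ and $\nu=1$, respectively. So the multiples of $\Lambda_j$ cancel. In both cases the claim follows from \eqref{eq:wick}.
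\end{proof}

We can now prove the result that was used in Section \ref{s:3}.

\begin{theo}\label{thm:construction}
Let $\theta>0$ and $0<\eta\le1$. There are $k\ge2$, $A\ge1$ and $n_0$, depending only on $\theta$ and $\eta$, such that the following holds for every $k$-design in $\C^d$, every $n\ge n_0$ and $r=3^n$. Given unit vectors $\psi_{i\ell}\in\Hc$, $i\in[M]$, $\ell\in[r]$, there is a nonempty set $I\subseteq[M]$ with
\[
\ln|I|\ge\ln M-A^nd^{n/2}\ln(2d)
\]
such that, for every $\ell\in[r]$,
\begin{equation}\label{eq:hockey}
\E_y\E_i\big(|\psi_{i\ell}(y)|^2-\theta V_\ell(y)\big)_+\le e^{-\theta}+2\eta .
\end{equation}
Here $\E_i$ is the average over $i\in I$, and $V_\ell(y)=\E_i|\psi_{i\ell}(y)|^2$.
\end{theo}

\begin{proof}
Take $k$ and $\kappa$ from Lemma \ref{lem:gauss}, and put $\varepsilon=(3\,k!)^{-2n}$.

\vskip1mm
\noindent\textbf{Step 1: Fixing the marginals.} For each $S$ with $|S|\le n/2$, partition the states on the factors in $S$ as in Lemma \ref{lem:net}. Classify the indices $i\in[M]$ according to the cells that contain the marginals $\rho_S(\psi_{i\ell})$, for all these $S$ and all $\ell$. The largest class $I_0$ satisfies
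\[
\ln|I_0|\ge\ln M-C_0\,r\,2^nd^{n/2}\varepsilon^{-2}.
\]

\vskip1mm
\noindent\textbf{Step 2: Reducing the covariance.} Apply Lemma \ref{lem:cov} with $\delta=\frac12\varepsilon^2d^{-n/2}$ to the vectors $x_i=(\psi_{i1},\dots,\psi_{ir})$, $i\in I_0$, regarding $\Hc^r$ as a real space. We obtain $I\subseteq I_0$ with
\[
\ln|I|\ge\ln|I_0|-4r\,d^{n/2}\varepsilon^{-2}\ln J .
\]
Here $\ln J$ is at most $n\ln(2d)$ times a constant depending on $k$. So $I$ has the required size for a suitable $A=A(k)$.

Fix $\ell$, and let $\psi=\psi_{i\ell}$ with $i$ uniform in $I$. Condition (a) of Lemma \ref{lem:wick} holds by Step 1. For a unit vector $u\in\Hc$, the real and the imaginary part of $\langle u,\psi\rangle$ each have variance at most $\delta$. Hence condition (b) holds too.

\vskip1mm
\noindent\textbf{Step 3: Estimating the output.} Let $B$ be the set of those $y$ for which
\[
|\Delta_{\alpha\gamma}(y)|>\kappa\,(\eta/2)^{k/2}\qquad\text{for some }\alpha+\gamma\le k .
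\]
By Lemma \ref{lem:wick} and Markov's inequality, $B$ has probability at most $C'3^{-n}$, where $C'$ depends only on $\theta$ and $\eta$.

If $y\notin B$ and $V_\ell(y)\ge\eta/2$, then Lemma \ref{lem:gauss} applies to $X=\psi(y)/\sqrt{V_\ell(y)}$. It gives
\[
\E_i\big(|\psi_{i\ell}(y)|^2-\theta V_\ell(y)\big)_+\le(e^{-\theta}+\eta)V_\ell(y).
\]
Since $\E_yV_\ell=1$, these $y$ contribute at most $e^{-\theta}+\eta$ to \eqref{eq:hockey}.

For all other $y$, we bound the left-hand side of the last inequality by $V_\ell(y)$. The $y$ with $V_\ell(y)<\eta/2$ contribute at most $\eta/2$. By \eqref{eq:L4} we have $\E_yV_\ell^2\le2^n$, and therefore
\[
\E_yV_\ell1_B\le\big(2^n\,C'\,3^{-n}\big)^{1/2}\le\eta/2
\]
for $n\ge n_0$. Adding the three contributions proves \eqref{eq:hockey}.
\end{proof}

\end{document}
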